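\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\SNR}{\mathrm{SNR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vect}{vec}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Sharp Threshold for Low-Complexity Subspace Unmixing Beyond the Ambient Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
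Subspace unmixing asks which $n$ of $N$ known $d$-dimensional subspaces of $\R^D$ contributed to one noisy observation. Bajwa and Mixon showed that thresholding the energies of the $N$ projections, called \emph{marginal subspace detection} (MSD), handles on the order of $D/(d\log N)$ active subspaces when the subspaces and coefficients are fixed and the activity pattern is random. This paper shows that, under the same model, the optimal order is $D/(\sqrt{d\log N}+\log N)$ and that MSD attains it with different thresholds. In particular, the total active dimension $nd$ may greatly exceed $D$. The results include: ($i$) error guarantees for arbitrary collections in terms of polynomial-time computable measures; ($ii$) explicit collections, as well as generic ones, that attain the optimal order; and ($iii$) a sharp threshold $D=2(1+\SNR^{-1})\,n\sqrt d\,(\sqrt{\log N}+\sqrt{\log n})$ for these collections when $d\gg\log^3N$ and the active energies are nearly equal. Above this value of $D$, MSD recovers the active set with probability tending to one. Below it, the worst-case success probability of every algorithm tends to zero, even without noise.
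\end{abstract}

\section{Introduction}
Many signals are superpositions of a few components, each drawn from one member of a large library of subspaces. The subspaces may describe the users of a wireless network, the materials in a hyperspectral scene, or groups of predictors in a regression. Bajwa and Mixon \cite{BM} unified these settings in the \emph{parsimonious subspace-sum} model. One is given $d$-dimensional subspaces $\cS_1,\dots,\cS_N$ of $\R^D$ and observes $y\in\sum_{i\in\cA}\cS_i+\text{noise}$. The \emph{subspace unmixing} problem is to find the set $\cA$ of $n$ active indices.

A standing assumption in \cite{BM} is $nd<D$. Some such restriction is needed to recover the components themselves, since these have $nd$ degrees of freedom. We call it the \emph{dimension bottleneck}. Unmixing, however, asks only for $\cA$. This paper determines how far past the dimension bottleneck one can go.

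\subsection{Relationship to Prior Work}
The closest work is \cite{BM}, which builds on \cite{BM12}. It controls the errors of MSD for an arbitrary fixed collection and arbitrary fixed coefficients. With equal active energies, its guarantee reaches $n\asymp D/(d\log N)$, and the lower bound on subspace coherence in \cite{LS} prevents it from reaching further. Calderbank, Thompson and Xie \cite{CTX} construct collections that are optimal for this analysis. The average-case guarantees for convex methods in \cite{BDC} are also subject to the dimension bottleneck. We know of no guarantee beyond that bottleneck in which both the subspaces and the coefficients are deterministic.

With more randomness, supports are known to be identifiable past the bottleneck. Fengler et al.\ \cite{FHJC} prove this for random Kronecker-structured subspaces with Gaussian coefficients, using nonnegative least squares. Ramesh, Murthy and Tyagi \cite{RMT19,RMT21} study a marginal energy statistic for block-diagonal Gaussian designs. In our notation they obtain the order $D/(\sqrt{d\log N}+\log N)$, with converse bounds for that ensemble, so this order is theirs in that setting. Their constants are unspecified, their probabilities include the draw of the design, and their result for deterministic coefficients \cite{RMT21} requires every active entry to be bounded above and below.

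When the groups are observed independently, there is no interference between them. The energy scale $\sqrt{d\log N}+\log N$ for that problem appears in \cite{BMNT}, and sharp selection boundaries involving $\sqrt{\log N}+\sqrt{\log n}$ appear in \cite{IS,BNST}. In our problem $N\gg D$ dependent statistics are computed from one vector, and interference may be the only disturbance. Finally, Zou et al.\ \cite{ZXDH} prove Hanson--Wright inequalities for general quadratic permutation statistics. Their constants are too large for locating a sharp threshold, so we prove a specialized inequality with the correct leading term.

\subsection{Our Contributions}
First, we sharpen the two main theorems of \cite{BM} for arbitrary collections (Theorems~\ref{thm:fwer} and~\ref{thm:ndp}). An active subspace now has to dominate only the fluctuation of the interference energy, rather than its mean. Second, we construct explicit collections that attain the optimal order for $d$ up to $D^{2/3}$, apart from logarithms (Theorem~\ref{thm:explicit}). Third, we show that when $N\gg D^2$, most collections attain it for every $d\le D/2$, with one collection serving all coefficient vectors (Theorem~\ref{thm:generic}). The thresholds there use neither $n$, nor the signal energy, nor the noise level. The gain over \cite{BM} is a factor of order $\min\{d,\sqrt{d\log N}\}$. Fourth, we prove converses for all algorithms. At bounded SNR no collection improves the order (Theorem~\ref{thm:fano}), and for $d\gg\log^3N$ no incoherent, nearly tight collection improves the constant (Theorem~\ref{thm:converse}).

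\subsection{Notation and Organization}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $x_+:=\max\{x,0\}$. Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change between occurrences, and a subscript marks dependence on a parameter. Limits are taken as $N\to\infty$, and all other parameters may vary with $N$ unless declared fixed.

Sec.~\ref{sec:form} gives the model and Sec.~\ref{sec:msd} the algorithm. Secs.~\ref{sec:fmb} and~\ref{sec:rd} treat fixed and random coefficients, respectively. Sec.~\ref{sec:limits} contains the converses and Sec.~\ref{sec:conc} concludes. Longer proofs are in the appendices. The standard facts (F1)--(F6) that we use are stated in Appendix~\ref{app:facts}.

\section{Problem Formulation}\label{sec:form}
Let $N\ge\max\{D,4\}$ and $1\le n\le N/2$. Each $\cS_i$ has an orthonormal basis $\Phi_i\in\R^{D\times d}$ and projector $P_i:=\Phi_i\Phi_i^\T$. We use the \emph{fixed mixing bases model} of \cite{BM}:
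\begin{equation}\label{eq:model}
y=\sum_{j=1}^n\Phi_{\pi_j}\theta_j+\sigma w+\eta_0,\qquad \cA=\{\pi_1,\dots,\pi_n\}.
\end{equation}
Here $(\pi_1,\dots,\pi_n)$ is a uniformly random tuple of distinct indices, the $\theta_j\in\R^d$ are deterministic and unknown, $w\sim\cN(0,I)$ is independent of $\pi$, and $\eta_0$ is a fixed vector with $\|\eta_0\|\le\epsilon_\eta$. The two noise models of \cite{BM} are the cases $\sigma=0$ and $\epsilon_\eta=0$. We set
\[
\cE_{\pi_j}:=\|\theta_j\|^2,\quad \cE_\cA:=\sum_j\|\theta_j\|^2,\quad \SNR:=\frac{\cE_\cA}{D\sigma^2},\quad \nu:=\sigma^2+\frac{\cE_\cA}{D},
\]
and write $\cE_{\min},\cE_{\max}$ for the extreme active energies. The sharp threshold will be expressed through
\[
\Lambda:=2\sqrt d\,\big(\sqrt{\log N}+\sqrt{\log n}\big).
\]

\subsection{Performance Metrics}
The \emph{family-wise error rate} (FWER) of an estimate $\hA$ is $\Pr(\hA\not\subset\cA)$. Its \emph{non-discovery proportion} (NDP) is $|\cA\setminus\hA|/n$. For a target level $\alpha\in(0,1]$ we put
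\[
L_0:=\log(2N/\alpha),\qquad L_1:=\log(3n/\alpha),
\]
so that $1\le L_1\le L_0$.

\subsection{Preliminaries}
Let $G_{ki}:=\Phi_k^\T\Phi_i$. The \emph{local 2-subspace coherence} and \emph{average mixing coherence} of \cite{BM} are
\[
\gamma_k:=\max_{i\ne j,\ i,j\ne k}\big(\|G_{ki}\|+\|G_{kj}\|\big),\qquad
\rho_k:=\frac1{N-1}\Big\|\sum_{i\ne k}G_{ki}\Big\|.
\]
We add two measures. The first records how much energy leaks into $\cS_k$ on average. The second bounds how much of it can fall in a single direction.

\begin{definition}[Leakage Bounds]
The leakage bounds $\lambda_k^-\le\lambda_k^+$ are the extreme eigenvalues of $\frac1{N-1}\sum_{i\ne k}G_{ki}^\T G_{ki}$.
\end{definition}

\begin{definition}[Directional Leakage]
The directional leakage of $\cS_k$ is
\[
\omega_k:=\min\Big\{\lambda_k^+,\ \Big\|\frac1{N-1}\sum_{i\ne k}\vect(G_{ki})\vect(G_{ki})^\T\Big\|\Big\}.
\]
\end{definition}

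Both are computed from eigenvalues of matrices of order at most $d^2$. For all $u,z\in\R^d$,
\begin{equation}\label{eq:omega}
\frac1{N-1}\sum_{i\ne k}(u^\T G_{ki}z)^2\le\omega_k\|u\|^2\|z\|^2,
\qquad \lambda_k^+\le\min\{d\omega_k,\gamma_k^2\}.
\end{equation}
The first inequality follows from Cauchy--Schwarz and the identity $u^\T Gz=\langle\vect G,\vect(uz^\T)\rangle$. Summing it over an orthonormal basis of vectors $u$ gives $\lambda_k^+\le d\omega_k$.

\section{Marginal Subspace Detection}\label{sec:msd}
Given thresholds $\tau_k$, the MSD algorithm of \cite{BM} computes
\[
T_k:=\|\Phi_k^\T y\|^2,\qquad \hA:=\{k:T_k>\tau_k\},
\]
in $O(NDd)$ operations. We change only the thresholds.

The following heuristic motivates the change. In a well-spread collection, the interference and noise in $\Phi_k^\T y$ resemble a $\cN(0,\nu I_d)$ vector. They add about $d\nu$ to $T_k$ under \emph{both} hypotheses, with fluctuations of order $\nu\sqrt d$. An analysis by the triangle inequality treats the whole of $d\nu$ as harmful to an active subspace. We will show that this common offset cancels.

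\section{Performance Under the Fixed Mixing Bases Model}\label{sec:fmb}
Put $\kappa:=n/(N-n)\le1$ and define
\begin{align*}
v_k&:=\sigma^2+(1+\kappa)^3\omega_k\cE_\cA, & b_k&:=(1+\kappa)\gamma_k\sqrt{\cE_{\max}},\\
Q_k&:=d\sigma^2+(1+\kappa)^3\lambda_k^+\cE_\cA, & r_k&:=\epsilon_\eta+\rho_k\sqrt{n\cE_\cA},
\end{align*}
\[
Q_k^-(\cE):=d\sigma^2+(1-\kappa)^2\big(\lambda_k^--\rho_k^2-\kappa\gamma_k^2\big)_+(\cE_\cA-\cE).
\]
For parameters $v,Q,b\ge0$, define the deviation function
\begin{equation}\label{eq:Delta}
\Delta(a,L):=\Big(\Big[2\sqrt{Lv(Q+2a^2)}+3Lb\sqrt{Q+a^2}\Big]^{1/2}+3\sqrt{Lv}+2Lb\Big)^2 .
\end{equation}
We write $\Delta_k$ when $(v,Q,b)=(v_k,Q_k,b_k)$. The first lemma concerns an inactive subspace and the second an active one.

\begin{lemma}\label{lem:null}
For every $k$ and $L\ge1$,
\[
\Pr\big(T_k>r_k^2+Q_k+\Delta_k(r_k,L)\,\big|\,k\notin\cA\big)\le2e^{-L}.
\]
\end{lemma}

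\begin{lemma}\label{lem:alt}
For every $k$, $j$ and $L\ge1$, with $\cE:=\|\theta_j\|^2$,
\[
\Pr\big(T_k<(\sqrt\cE-r_k)_+^2+Q_k^-(\cE)-\Delta_k(\sqrt\cE+r_k,L)\,\big|\,\pi_j=k\big)\le2e^{-L}.
\]
\end{lemma}

Both are proved in Appendix~\ref{app:lemmas}. The proofs remain valid when $\gamma_k$ and $\omega_k$ are replaced throughout by upper bounds.

\subsection{Discussion of the Lemmata}
The essential feature of Lemma~\ref{lem:alt} is that $Q_k^-$ enters with a positive sign. It nearly equals $Q_k$. Indeed, $(1+\kappa)^3\le1+7\kappa$, $(1-\kappa)^2\ge1-2\kappa$ and $\lambda_k^+\le\gamma_k^2$ give
\begin{equation}\label{eq:gap}
Q_k-Q_k^-(\cE)\le(\lambda_k^+-\lambda_k^-+10\kappa\gamma_k^2)\cE_\cA+r_k^2+b_k^2,\qquad 0\le\cE\le\cE_{\max}.
\end{equation}
When $\omega_k\approx1/D$ and $\lambda_k^\pm\approx d/D$, the main term $2\sqrt{Lv_kQ_k}$ of $\Delta_k$ is about $2\nu\sqrt{dL}$. This agrees, constant included, with the deviation of a $\nu\chi^2_d$ variable for $1\ll L\ll d$.

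\subsection{Main Results for the Fixed Mixing Bases Model}
\begin{theorem}\label{thm:fwer}
For any collection, MSD with thresholds $\tau_k:=r_k^2+Q_k+\Delta_k(r_k,L_0)$ has FWER at most $\alpha$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:null}, each index is a false positive with probability at most $2e^{-L_0}=\alpha/N$.
\end{proof}

\begin{theorem}\label{thm:ndp}
Let $\cA_*$ be the set of $k\in\cA$ such that
\begin{equation}\label{eq:Astar}
(\sqrt{\cE_k}-r_k)_+^2>r_k^2+Q_k-Q_k^-(\cE_k)+\Delta_k(r_k,L_0)+\Delta_k(\sqrt{\cE_k}+r_k,L_1).
\end{equation}
With the thresholds of Theorem~\ref{thm:fwer}, we have $\cA_*\subset\hA\subset\cA$ with probability at least $1-2\alpha$. On this event the NDP is at most $|\cA\setminus\cA_*|/n$. Moreover, $\cA_*$ contains every $k\in\cA$ with $\cE_k>CF_k$, where
\begin{equation}\label{eq:floor}
F_k:=r_k^2+\sqrt{L_0v_kQ_k}+L_0v_k+L_0b_k\sqrt{Q_k}+L_0^2b_k^2+(\lambda_k^+-\lambda_k^-+\kappa\gamma_k^2)\cE_\cA .
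\end{equation}
\end{theorem}
\begin{proof}
Fix $j$ and condition on $\pi_j=k$. Then \eqref{eq:Astar} is a deterministic condition. If it holds, the lower bound in Lemma~\ref{lem:alt} with $L=L_1$ exceeds $\tau_k$. Hence $\Pr(\pi_j\in\cA_*\setminus\hA)\le2e^{-L_1}\le\alpha/n$. Summing over $j$ and using Theorem~\ref{thm:fwer} proves the first claim.

By \eqref{eq:Delta}, $\Delta_k(a,L)\le C(F_k+a\sqrt{F_k})$ for $L\le L_0$. Together with \eqref{eq:gap}, this bounds the right side of \eqref{eq:Astar} by $C(F_k+\sqrt{\cE_kF_k})$. The left side is at least $(\sqrt{\cE_k}-\sqrt{F_k})_+^2$, which proves the last claim.
\end{proof}

\begin{remark}
The energy floor in \cite[Th.~2]{BM} has order
\[
F_k^{\rm BM}:=r_k^2+\sigma^2(d+L_0)+\gamma_k^2\cE_\cA L_0 .
\]
Since $\omega_k\le\lambda_k^+\le\gamma_k^2$, we have $F_k\le CF_k^{\rm BM}$ for every collection whenever $\cE_{\max}\le\cE_\cA/L_0$. For other signals one can use, for each $k$, the smaller of our threshold and that of \cite{BM}. Each has false-positive probability at most $\alpha/N$, so this keeps the FWER and both detection guarantees.
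\end{remark}

\subsection{Breaking the Dimension Bottleneck}
In this subsection $\epsilon_\eta=0$. We first give an explicit collection. It starts from Kronecker products, as in \cite{LS,CTX}, of the standard frames derived from dual BCH codes. We vary the orthogonal factor between subspaces so as to make the directional leakage small.

Fix an integer $s\ge1$. Let $m>4s^2$ be a power of two and let $D=md$. Let $d'$ be the least power of two with $d'\ge d$, and let $N\le m^{s+1}$ be a multiple of $2d'D$. For $z\in\F_m$ and a polynomial $f(x)=\sum_{i=1}^sc_ix^{2i+1}$ over $\F_m$, define
\[
a_{f,z}:=m^{-1/2}\big((-1)^{\mathrm{Tr}(f(x)+zx)}\big)_{x\in\F_m}\in\R^m,
\]
where $\mathrm{Tr}$ is the trace to $\F_2$. Let $h_1,\dots,h_{d'}\in\{\pm1\}^d$ be the rows of a Hadamard matrix of order $d'$, truncated to $d$ entries. Let $\Pi$ be the cyclic shift on $\R^d$, and form the list of $2dd'$ orthogonal matrices
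\[
\pm\Pi^i\,\mathrm{diag}(h_t),\qquad 0\le i<d,\quad 1\le t\le d'.
\]
Choose $N/m$ distinct polynomials $f$. Assign them matrices $W_f$ so that each entry of the list is used equally often. The $N$ mixing bases are
\begin{equation}\label{eq:construction}
\Phi_{f,z}:=a_{f,z}\otimes W_f\in\R^{D\times d}.
\end{equation}

\begin{theorem}\label{thm:explicit}
The subspaces \eqref{eq:construction} intersect pairwise in $\{0\}$. They satisfy $\sum_iP_i=(Nd/D)I$ and, for all $k$,
\begin{equation}\label{eq:params}
\gamma_k\le4s\sqrt{\frac dD},\qquad \rho_k=\frac1{N-1},\qquad \lambda_k^-=\lambda_k^+=\frac{Nd/D-1}{N-1},\qquad \omega_k\le\frac{N}{(N-1)D}.
\end{equation}
Run MSD with the thresholds of Theorem~\ref{thm:fwer} computed from the right sides of \eqref{eq:params}.
\begin{enumerate}
\item Suppose the active energies are equal and positive, $\SNR\ge1$, $dL_0^2\le c_sD$, and
\[
n\le c_s\min\Big\{\frac{D}{\sqrt{dL_0}+L_0},\ \Big(\frac{D}{dL_0}\Big)^2\Big\}.
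\]
Then $\Pr(\hA=\cA)\ge1-2\alpha$.
\item Fix $\varepsilon>0$ and take $\alpha=1/\log N$. Suppose $\log N=o(d)$, $(d\log N)^{3/2}=o(D)$ and $\cE_{\max}=O(\cE_{\min})$. If $\cE_{\min}\ge(1+\varepsilon)\Lambda\nu>0$, then $\Pr(\hA=\cA)\to1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For fixed $f$, the vectors $a_{f,z}$ form an orthonormal basis of $\R^m$. For $f\ne f'$, the polynomial $f(x)-f'(x)+(z-z')x$ has odd degree at most $2s+1$. Weil's bound \cite[Th.~5.38]{LN} states that $|\sum_x(-1)^{\mathrm{Tr}\,g(x)}|\le(\deg g-1)\sqrt m$ for $g$ of odd degree. Since
\[
\Phi_{f,z}^\T\Phi_{f',z'}=\langle a_{f,z},a_{f',z'}\rangle W_f^\T W_{f'},
\]
we get $\|G_{ki}\|\le2s/\sqrt m<1$ for $i\ne k$. The $a_{f,z}$ make up $N/m$ orthonormal bases, so $\sum_iP_i=(N/m)I$ and $\sum_{i\ne k}G_{ki}^\T G_{ki}=(N/m-1)I$. The vector $\sum_za_{f,z}$ is $\sqrt m$ times the indicator of $x=0$ for every $f$, and $\sum_fW_f=0$. Thus $\sum_i\Phi_i=0$, which gives $\rho_k$.

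For $W$ uniform on the list, the entries of $W$ are uncorrelated with variance $1/d$. Hence, for $k=(f,z)$ and any $X\in\R^{d\times d}$,
\[
\sum_{i=1}^N\langle X,G_{ki}\rangle^2=\sum_{f'}\langle W_fX,W_{f'}\rangle^2=\frac{N}{md}\|X\|_F^2 .
\]
Dropping the term $i=k$ completes the proof of \eqref{eq:params}.

For the remaining claims, scale so that $\cE_{\min}=1$. Since $N\ge2dD$ and $\cE_\cA=O(n)$,
\begin{equation}\label{eq:small}
\kappa\le\frac n{dD},\qquad r_k^2+\kappa\gamma_k^2\cE_\cA=O_s\Big(\frac{n^2}{D^2}\Big),\qquad b_k^2=O_s\Big(\frac dD\Big).
\end{equation}
In part~1 we have $n\le D$, $v_k\le Cn/D$ and $Q_k\le Cnd/D$. Therefore
\[
F_k\le \frac{C_s}{D}\Big[n\big(\sqrt{dL_0}+L_0\big)+L_0d\sqrt n+L_0^2d\Big].
\]
For small $c_s$, Theorem~\ref{thm:ndp} gives $\cA_*=\cA$.

In part~2, $n/D\le\nu\le1/\Lambda\to0$, so all quantities in \eqref{eq:small} vanish. Thus $v_k\le(1+o(1))\nu$ and $Q_k\le(1+o(1))d\nu=O(\sqrt{d/L_0})$. It follows that $L_0v_k\to0$ and
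\[
L_0^2b_k^2(1+Q_k)=O\big((dL_0)^{3/2}/D\big)\to0 .
\]
Since $\nu\sqrt{dL_0}=O(1)$, we obtain $\Delta_k(a,L)\le2\nu\sqrt{dL}+o(1)$ for bounded $a$ and $L\le L_0$. Also $2\sqrt d(\sqrt{L_0}+\sqrt{L_1})=(1+o(1))\Lambda$. By \eqref{eq:gap}, the right side of \eqref{eq:Astar} is at most $\Lambda\nu+o(1)\le(1+\varepsilon)^{-1}+o(1)$. The left side is at least $1-o(1)$. So eventually $\cA_*=\cA$.
\end{proof}

For example, take $d=m$, $s=3$ and $N=m^4=D^2$. The guarantee of \cite{BM} allows order $D^{1/2}/\log D$ active subspaces, while Theorem~\ref{thm:explicit} allows order $D^{3/4}/\sqrt{\log D}$. All thresholds in Theorem~\ref{thm:explicit} coincide, so its conclusions also hold for the rule that selects the $n$ largest $T_k$. That rule needs no knowledge of energies or noise.

The next theorem removes the restrictions on $d$ and on the dynamic range, at the price of explicitness. Assume that $\zeta:=(d+2\sqrt{dL_0}+2L_0)/D<1$, and put
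\[
\Gamma:=\Big(1+2\sqrt{\tfrac{L_1}D}+\tfrac{2L_1}D\Big)\Bigg(\sqrt{\frac{2(\sqrt{dL_0}+\sqrt{dL_1}+L_0)}{1-\zeta}}+\sqrt{8L_1}\Bigg)^2 .
\]

\begin{theorem}\label{thm:generic}
Run MSD with $\tau_k:=\zeta\|y\|^2$. For a fixed collection $\Phi=(\Phi_1,\dots,\Phi_N)$, let $p(\Phi)$ be the supremum, over all $\theta_1,\dots,\theta_n$ and $\sigma\ge0$, of the probability under \eqref{eq:model} that
\[
\{k\in\cA:\cE_k>\Gamma\nu\}\subset\hA\subset\cA
\]
fails. If the $\Phi_i$ are independent and Haar distributed, then
\[
\E\,p(\Phi)\le3\alpha+Cn\sqrt{\frac{d\log N}{N}} .
\]
\end{theorem}

The proof is in Appendix~\ref{app:generic}. The supremum lies inside the expectation, so Markov's inequality yields fixed collections that work for every choice of coefficients. There are two consequences.
\begin{enumerate}
\item Let $d\le D/2$ and $n\le cD/(\sqrt{dL_0}+L_0)$. Then $L_0\le D/32$ for small $c$, so $\zeta\le13/16$ and $\Gamma\le C(\sqrt{dL_0}+L_0)$. With equal positive energies and $\SNR\ge1$, every active energy exceeds $\Gamma\nu$.
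\item Let $\log N=o(d)$, $d=o(D)$ and $\alpha=1/\log N$. Then $\Gamma=(1+o(1))\Lambda$. Every active energy eventually exceeds $\Gamma\nu$ if $\cE_{\min}\ge(1+\varepsilon)\Lambda\nu>0$ for a fixed $\varepsilon>0$.
\end{enumerate}
In both cases $n\sqrt{d\log N}\le D$, so $\E\,p(\Phi)\le3\alpha+CD/\sqrt N$.

\section{Performance Under a Random Directions Model}\label{sec:rd}
When the active components point in random directions, the guarantees can be made independent of the bases. We treat the isotropic case. Replace $\Phi_{\pi_j}\theta_j$ in \eqref{eq:model} by $\|\theta_j\|u_j$. Given $\pi$, the $u_j$ are independent unit vectors in $\cS_{\pi_j}$, independent of $w$. The law of $u_j$ depends only on $\pi_j$ and has mean zero and covariance $P_{\pi_j}/d$. Let $\Psi_k:=\frac1{N-1}\sum_{i\ne k}P_kP_iP_k$.

\begin{theorem}\label{thm:rd}
Under this model, Lemmas~\ref{lem:null}--\ref{lem:alt} and Theorems~\ref{thm:fwer}--\ref{thm:ndp} hold with the substitutions $\rho_k:=0$, $\lambda_k^\pm:=\tr(\Psi_k)/d$ and $\omega_k:=\|\Psi_k\|/d$.
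\end{theorem}
\begin{proof}
Condition either on $k\notin\cA$, or on $\pi_j=k$ and $u_j$. Reveal the other pairs $(\pi_\ell,u_\ell)$ in order. The vectors $Z_\ell:=\|\theta_\ell\|\Phi_k^\T u_\ell$ are martingale differences of norm at most $b_k$. If $R$ is the set of indices still available at step $\ell$, the conditional covariance of $Z_\ell$ is
\[
\frac{\|\theta_\ell\|^2}{d|R|}\sum_{i\in R}G_{ki}G_{ki}^\T .
\]
Since $|R|\ge N-n$, its norm is at most $(1+\kappa)\omega_k\|\theta_\ell\|^2$. Its trace lies between $(\lambda_k^--\kappa\gamma_k^2)_+\|\theta_\ell\|^2$ and $(1+\kappa)\lambda_k^+\|\theta_\ell\|^2$. Also $\lambda_k^+\le\min\{d\omega_k,\gamma_k^2\}$. Proposition~\ref{prop:mart} in Appendix~\ref{app:mart}, with $S_0=\Phi_k^\T\eta_0$ or $S_0=\Phi_k^\T(\eta_0+\|\theta_j\|u_j)$, gives both lemmas. The theorems follow as before.
\end{proof}

If $\sum_iP_i=(Nd/D)I$, then $\Psi_k=\frac{Nd/D-1}{N-1}P_k$, so $\omega_k\le1/D$. Under this model, parts~1 and~2 of Theorem~\ref{thm:explicit} therefore hold, with the same proof, for \emph{every} tight fusion frame with $N\ge2dD$ and $\gamma_k\le4s\sqrt{d/D}$.

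\section{Fundamental Limits of Subspace Unmixing}\label{sec:limits}
We return to \eqref{eq:model} with $\eta_0=0$. Estimators may now use unlimited computation, and may know the bases, $n$, $\sigma$ and the nominal energy $\cE>0$. The first converse is a standard application of Fano's inequality; compare \cite{BMNT,RMT19}.

\begin{theorem}\label{thm:fano}
Let $N>8$ and $\sigma>0$, and let the collection be arbitrary. If an estimator satisfies $\Pr(\hA=\cA)\ge1/2$ whenever all $\|\theta_j\|^2=\cE$, then
\[
n\le\frac{\SNR\cdot D}{\max\{\sqrt{d\log(N/8)},\ \log(N/8)\}} .
\]
\end{theorem}
\begin{proof}
Fix $\theta_2,\dots,\theta_n$ and draw $\theta_1$ uniformly from the sphere of radius $\sqrt\cE$. Reveal $\pi_2,\dots,\pi_n$ and subtract their contributions. Then $\pi_1$ is uniform on more than $N/2$ indices. Let $\mu_k$ be the law of $\Phi_k\theta_1+\sigma w$, let $\mu_0$ be the law of $\sigma w$, and put $x:=\cE/\sigma^2$. Convexity gives $\mathrm{KL}(\mu_k\|\mu_0)\le x/2$. With $\theta_1'$ an independent copy of $\theta_1$, Jensen's inequality and (F2) give
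\[
\mathrm{KL}(\mu_k\|\mu_0)\le\log\int\Big(\frac{d\mu_k}{d\mu_0}\Big)^2d\mu_0=\log\E\,e^{\langle\theta_1,\theta_1'\rangle/\sigma^2}\le\frac{x^2}{2d}.
\]
The mutual information between $\pi_1$ and the residual is thus at most $\frac12\min\{x,x^2/d\}$. By Fano's inequality it is at least $\frac12\log(N/2)-\log2=\frac12\log(N/8)$. Now substitute $x=\SNR\cdot D/n$.
\end{proof}

The second converse accounts for the interference as well as the noise. Define
\[
\Theta(\cE):=\Big\{(\theta_1,\dots,\theta_n):\ \big|\|\theta_j\|^2/\cE-1\big|\le4\sqrt{(\log N)/d}\ \text{ for all }j\Big\},\qquad \bar\nu:=\sigma^2+\frac{n\cE}D .
\]

\begin{theorem}\label{thm:converse}
Fix $\varepsilon>0$. Suppose $\sigma\ge0$, $\log^3N=o(d)$, and
\begin{equation}\label{eq:regular}
\max_{i\ne k}\|G_{ki}\|\to0,\qquad \Big\|\frac D{Nd}\sum_{i=1}^NP_i-I\Big\|\to0 .
\end{equation}
If $\cE\le(1-\varepsilon)\Lambda\bar\nu$, then $\sup_{\hA}\inf_{\theta\in\Theta(\cE)}\Pr(\hA=\cA)\to0$, where the supremum is over all estimators.
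\end{theorem}

The proof is in Appendix~\ref{app:converse}. Combining it with Sec.~\ref{sec:fmb} gives the sharp threshold.

\begin{corollary}\label{cor:sharp}
Fix $\varepsilon>0$ and let $\log^3N=o(d)$. Consider either the collections \eqref{eq:construction} with $(d\log N)^{3/2}=o(D)$, or Haar collections with $d=o(D)$ and $D^2=o(N)$. In the second case exclude a set of collections of probability $o(1)$.
\begin{enumerate}
\item If $\cE\ge(1+\varepsilon)\Lambda\bar\nu$, then MSD recovers $\cA$ with probability tending to one, uniformly over $\Theta(\cE)$. It suffices to select the $n$ largest $T_k$ in the first case, and to use $\tau_k=\zeta\|y\|^2$ with $\alpha=1/\log N$ in the second.
\item If $\cE\le(1-\varepsilon)\Lambda\bar\nu$, then the worst-case success probability over $\Theta(\cE)$ of every estimator tends to zero.
\end{enumerate}
\end{corollary}
\begin{proof}
On $\Theta(\cE)$, all energies are $(1+o(1))\cE$ and $\nu=(1+o(1))\bar\nu$. So part~1 follows from Theorems~\ref{thm:explicit} and~\ref{thm:generic}. For part~2 we check \eqref{eq:regular}. For \eqref{eq:construction} it follows from Theorem~\ref{thm:explicit}. For Haar collections, apply (F2) with $x=d\log5+3\log N$ to $\|G_{ki}u\|$, for all $i\ne k$ and all $u$ in a $\frac12$-net of the unit sphere of size at most $5^d$. This gives $\max_{i\ne k}\|G_{ki}\|^2\le C(d+\log N)/D$ with probability at least $1-1/N$. The second condition follows from (F4), since $\E P_i=(d/D)I$ and $Nd/D\ge d\gg\log D$.
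\end{proof}

With $\SNR=n\cE/(D\sigma^2)$, the equation $\cE=\Lambda\bar\nu$ reads
\[
D=2\,(1+\SNR^{-1})\,n\sqrt d\,\big(\sqrt{\log N}+\sqrt{\log n}\big).
\]

\section{Conclusion}\label{sec:conc}
With fixed subspaces and fixed coefficients, MSD can identify on the order of $D/(\sqrt{d\log N}+\log N)$ active subspaces. This order is optimal at constant SNR, and in the setting of Corollary~\ref{cor:sharp} the constant is optimal as well. Several questions remain. For bounded $d$ the order is the same as in \cite{BM}, and we have not determined the sharp constant when $d=O(\log^3N)$. The explicit collections reach the threshold only for $d\log N=o(D^{2/3})$. Finally, we do not know whether the requirement $N\gg n^2d\log N$ in Theorem~\ref{thm:generic} is necessary.

\appendices
\section{Proofs of Lemmas~\ref{lem:null} and~\ref{lem:alt}}\label{app:lemmas}
We use the Doob martingale of \cite{BM}, but compute its increments exactly. Condition on $k\notin\cA$ or on $\pi_j=k$. In the second case, set aside the $j$th coefficient, call it $\theta_*$, and renumber the others. In the first case put $\theta_*:=0$. In both cases there remain $n'\le n$ indices $\pi_1,\dots,\pi_{n'}$, sampled without replacement from the $M:=N-1$ indices other than $k$. Their coefficients have total energy $\cE':=\cE_\cA-\|\theta_*\|^2$. Writing $G_i:=G_{ki}$,
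\[
\Phi_k^\T y=\theta_*+\Phi_k^\T\eta_0+\sum_{\ell=1}^{n'}G_{\pi_\ell}\theta_\ell+\xi,\qquad \xi\sim\cN(0,\sigma^2I_d).
\]

Let $R_\ell$ be the set of $M-\ell$ indices unused after $\ell$ draws, and let $\bar G_\ell$ be the average of $G_i$ over $R_\ell$. The conditional expectation of the sum after $\ell$ draws is $\sum_{i\le\ell}G_{\pi_i}\theta_i+\bar G_\ell\sum_{i>\ell}\theta_i$. Since $\bar G_\ell-\bar G_{\ell-1}=-(G_{\pi_\ell}-\bar G_{\ell-1})/(M-\ell)$, its increments are
\[
Z_\ell=(G_{\pi_\ell}-\bar G_{\ell-1})\tilde\theta_\ell,\qquad \tilde\theta_\ell:=\theta_\ell-\frac1{M-\ell}\sum_{i>\ell}\theta_i .
\]
Thus $\Phi_k^\T y=S_0+\sum_\ell Z_\ell+\xi$, where $S_0:=\theta_*+\Phi_k^\T\eta_0+\bar G_0\sum_\ell\theta_\ell$ satisfies $\|S_0-\theta_*\|\le r_k$.

For $\ell<n'$ we have $M-\ell\ge N-n$, and $\tilde\theta_{n'}=\theta_{n'}$. Hence $\|\tilde\theta_\ell-\theta_\ell\|$ is at most both $\kappa\sqrt{\cE_{\max}}$ and $\sqrt{n\cE'}/(N-n)$. Put $t_\ell:=\|\tilde\theta_\ell\|^2$. Using $\|G_i-G_{i'}\|\le\gamma_k$ and the triangle inequality, we get
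\[
\|Z_\ell\|\le b_k,\qquad (1-\kappa)^2\cE'\le\sum_\ell t_\ell\le(1+\kappa)^2\cE' .
\]

Let $\E_{\ell-1}$ denote expectation given the first $\ell-1$ draws. We bound a covariance by a second moment, restore the used indices, and use $M/|R_{\ell-1}|\le1+\kappa$. This gives
\[
\E_{\ell-1}Z_\ell Z_\ell^\T\preceq\frac{1+\kappa}M\sum_{i\ne k}G_i\tilde\theta_\ell\tilde\theta_\ell^\T G_i^\T .
\]
By \eqref{eq:omega}, the right side has norm at most $(1+\kappa)\omega_kt_\ell$. Its trace is at most $(1+\kappa)\lambda_k^+t_\ell$. For a lower bound, note that at most $2M(\ell-1)$ ordered pairs contain a used index. Therefore
\begin{align*}
\E_{\ell-1}\|Z_\ell\|^2&=\frac1{2|R_{\ell-1}|^2}\sum_{i,i'\in R_{\ell-1}}\|(G_i-G_{i'})\tilde\theta_\ell\|^2\\
&\ge\frac1{2M^2}\sum_{i,i'\ne k}\|(G_i-G_{i'})\tilde\theta_\ell\|^2-\frac{\ell-1}M\gamma_k^2t_\ell
\ \ge\ (\lambda_k^--\rho_k^2-\kappa\gamma_k^2)\,t_\ell .
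\end{align*}

Apply Proposition~\ref{prop:mart} with $a=\|\theta_*\|+r_k$, $\omega=(1+\kappa)\omega_k$, $\lambda^+=(1+\kappa)\lambda_k^+$ and $\lambda^-=(\lambda_k^--\rho_k^2-\kappa\gamma_k^2)_+$. Its upper bound gives Lemma~\ref{lem:null}, because there $\|S_0\|\le r_k$. Its lower bound gives Lemma~\ref{lem:alt}, because $\|S_0\|\ge(\|\theta_*\|-r_k)_+$.\qed

\section{Proof of Theorem~\ref{thm:generic}}\label{app:generic}
We first fix $(\theta,\sigma)$ and average over the active bases. We then make the bound uniform in $(\theta,\sigma)$.

For a set $\cI$ and a tuple $\pi$ disjoint from it, let $f_{\theta,\sigma}(\cI,\pi,w)$ be the indicator of the following event: some $k\in\cI$ is selected, or some active $k$ with $\cE_k>\Gamma\nu$ is not selected. This depends only on $w$ and on the bases indexed by $\cI$ and $\pi$. We claim that, for any values of the bases $\Phi_\cI$ indexed by $\cI$,
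\begin{equation}\label{eq:annealed}
\E\big[f_{\theta,\sigma}(\cI,\pi,w)\,\big|\,\Phi_\cI\big]\le\tfrac32\alpha .
\end{equation}
The law of $y$ is rotation invariant and does not depend on $\Phi_\cI$. By (F2), some $k\in\cI$ is selected with probability at most $Ne^{-L_0}=\alpha/2$.

For an active $k=\pi_j$, put $x:=\Phi_k\theta_j$ and $y':=y-x$. Then $y'$ is independent of $\Phi_k$, and
\[
T_k-\zeta\|y\|^2=(1-\zeta)\big(\cE_k+2\langle x,y'\rangle\big)+\|\Phi_k^\T y'\|^2-\zeta\|y'\|^2 .
\]
By (F2), $\E e^{\langle z,y'\rangle}\le e^{\nu\|z\|^2/2}$ for all $z$. Put $\nu':=\nu(1+2\sqrt{L_1/D}+2L_1/D)$. By (F3) and (F2), each of the bounds
\[
\|y'\|^2\le D\nu',\qquad
\langle x,y'\rangle\ge-\sqrt{\frac{2\cE_kL_1}D}\,\|y'\|,\qquad
\|\Phi_k^\T y'\|^2\ge\frac{d-2\sqrt{dL_1}}D\|y'\|^2
\]
fails with probability at most $e^{-L_1}$. When all three hold,
\[
T_k-\zeta\|y\|^2\ge(1-\zeta)\big(\cE_k-\sqrt{8\cE_k\nu'L_1}\big)-2\nu'\big(\sqrt{dL_0}+\sqrt{dL_1}+L_0\big).
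\]
This is positive when $\cE_k>\Gamma\nu$. Since $3ne^{-L_1}=\alpha$, claim \eqref{eq:annealed} follows.

For uniformity we use Hoeffding's device of averaging over disjoint blocks \cite{Hoe}. Cut a uniformly random permutation of the indices into a set $\cI$ of size $\lceil N/2\rceil$, followed by $K:=\lfloor N/(2n)\rfloor\ge N/(4n)$ disjoint $n$-tuples $\pi^{(1)},\dots,\pi^{(K)}$. Let $w^{(1)},\dots,w^{(K)}$ be independent noise vectors. Each $\pi^{(i)}$ is a uniform tuple. Given $(\pi^{(i)},w^{(i)})$, any particular inactive index lies in $\cI$ with probability at least $1/2$. So for fixed $\Phi$, the failure probability in the theorem is at most $2\,\E f_{\theta,\sigma}(\cI,\pi^{(i)},w^{(i)})$ for each $i$. Averaging over $i$ and moving the supremum inside the expectation gives
\begin{equation}\label{eq:blocks}
\E\,p(\Phi)\le2\,\E\sup_{\theta,\sigma}\frac1K\sum_{i=1}^Kf_{\theta,\sigma}(\cI,\pi^{(i)},w^{(i)}).
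\end{equation}

Condition on the permutation and on $\Phi_\cI$. The $K$ summands are then functions of i.i.d.\ samples, each consisting of $n$ bases and a noise vector. For given samples, their values are determined by the signs of the expressions $T_k-\zeta\|y\|^2$ and $\|\theta_j\|^2-\Gamma\nu$. These are at most $KN+n\le N^2$ quadratic polynomials in the $nd+1\le N^2$ variables $(\theta,\sigma)$. By (F5), the vector of summands takes at most $(16eN^2)^{nd+1}$ values. By (F6) and \eqref{eq:annealed}, the expectation on the right of \eqref{eq:blocks} is at most
\[
\frac32\alpha+2\sqrt{\frac{2(nd+1)\log(16eN^2)}K}\le\frac32\alpha+Cn\sqrt{\frac{d\log N}N}.
\]
This proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}
We will show that, under a Gaussian prior, exchanging one active index for an inactive one increases the likelihood with high probability. The two indices are supplied by the next lemma. Its proof strengthens a weak second-moment bound by concentration, an idea due to Frieze \cite{Fri}. Throughout, $L:=\log N$.

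\begin{lemma}\label{lem:max}
Let $L=o(d)$ and $1\le K\le N$. Let $B_1,\dots,B_K$ be positive semidefinite matrices of rank $d$. Suppose, uniformly in the indices, that their nonzero eigenvalues are $1+o(1)$ and that $\tr(B_kB_l)=o(d)$ for $k\ne l$. Let $g$ be standard Gaussian and put $U_k:=g^\T B_kg-\tr B_k$. Then for fixed $\delta>0$ and $\varsigma\in\{\pm1\}$,
\[
\Pr\Big(\max_k\varsigma U_k\ge2\sqrt{d\log K}-\delta\sqrt{dL}\Big)\to1 .
\]
\end{lemma}
\begin{proof}
By passing to subsequences, we may assume $(\log K)/L\to\beta$. If $\beta=0$, the claim follows from $\E U_1^2=O(d)$. Otherwise fix $0<x<\sqrt\beta$ and put $X_k:=\varsigma U_k/(2\sqrt{dL})$.

Diagonalizing a symmetric matrix $B$ shows that $\log\E e^{t(g^\T Bg-\tr B)}=(1+o(1))t^2\|B\|_F^2$ when $t\|B\|\to0$. So for fixed $z\in\R$, along any sequences of indices $k\ne l$,
\[
L^{-1}\log\E e^{LzX_k}\to z^2/4,\qquad L^{-1}\log\E e^{Lz(X_k+X_l)}\to z^2/2 .
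\]
The G\"artner--Ellis theorem \cite[Th.~2.3.6]{DZ} says that a limit $az^2$ for all $z$ yields the large deviation rate $x^2/(4a)$ at speed $L$. Hence, uniformly in $k\ne l$,
\[
\Pr(X_k>x)=N^{-x^2+o(1)},\qquad \Pr(X_k>x,\ X_l>x)\le\Pr(X_k+X_l>2x)=N^{-2x^2+o(1)} .
\]
Let $J:=|\{k:X_k>x\}|$. Since $KN^{-x^2}\ge1$ eventually, $\Pr(J\ge1)\ge(\E J)^2/\E J^2\ge N^{-o(1)}$.

Now put $V_k:=\varsigma(\|B_k^{1/2}g\|-\sqrt{\tr B_k})$ and $V:=\max_kV_k$. These are $2$-Lipschitz functions of $g$. Each therefore deviates from its mean by more than $t$ with probability at most $2e^{-t^2/8}$, by Gaussian concentration \cite[Th.~5.6]{BLM}. As $\E\|B_k^{1/2}g\|^2=\tr B_k$, this also gives $\E V_k=O(1)$. So $\max_k|V_k|\le C\sqrt L$ outside an event of probability $1/N$. Outside that event, $\varsigma U_k=(2+o(1))\sqrt d\,V_k$ for all $k$.

It follows that $\Pr(V\ge(x-o(1))\sqrt L)\ge N^{-o(1)}$. Concentration forces $\E V\ge(x-o(1))\sqrt L$, and then $V\ge(x-o(1))\sqrt L$ with probability tending to one. Converting back to $U_k$ and taking $x$ close to $\sqrt\beta$ proves the lemma.
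\end{proof}

We turn to the theorem. Scale so that $\bar\nu=1$ and put $h:=\cE/d$. Then $h\le\Lambda/d\le4\sqrt{L/d}$, so $hL\to0$. Draw the $\theta_j$ independently from $\cN(0,hI_d)$. By (F3) with $x=2L$, we have $\theta\in\Theta(\cE)$ with probability at least $1-2n/N^2$ for large $N$. It therefore suffices to show that the optimal success probability under this prior tends to zero.

Given $\cA$, the observation is centered Gaussian with covariance
\[
\Sigma_\cA=\sigma^2I+h\sum_{i\in\cA}P_i .
\]
By \eqref{eq:regular}, $\|\E\Sigma_\cA-I\|\to0$. By (F4) and $h\log D\to0$, we get $\|\Sigma_\cA-I\|\to0$ in probability. Choose $\delta_N\to0$ such that $\|\Sigma_\cA-I\|\le\delta_N$ with probability tending to one. Condition on any such $\cA$. The estimates below are uniform in this choice.

Put $g:=\Sigma_\cA^{-1/2}y$ and $B_k:=\Sigma_\cA^{-1/2}P_k\Sigma_\cA^{-1/2}$. Then $g$ is standard Gaussian. The nonzero eigenvalues of $B_k$ are those of $\Phi_k^\T\Sigma_\cA^{-1}\Phi_k$, and so are $1+o(1)$. By \eqref{eq:regular},
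\[
\tr(B_kB_l)=\|\Phi_k^\T\Sigma_\cA^{-1}\Phi_l\|_F^2\le d\big(\|G_{kl}\|+o(1)\big)^2=o(d),\qquad k\ne l .
\]
Apply Lemma~\ref{lem:max} to the $N-n\ge N/2$ inactive indices with $\varsigma=1$, and to the active ones with $\varsigma=-1$. With probability tending to one there are $k\notin\cA$ and $i\in\cA$ with
\begin{equation}\label{eq:swap}
U_k-U_i\ge(1-\varepsilon/2)\Lambda .
\end{equation}

For any pair $k\notin\cA$, $i\in\cA$, put $\cA':=(\cA\setminus\{i\})\cup\{k\}$ and $H:=h(B_k-B_i)$. Then
\[
\Sigma_{\cA'}=\Sigma_\cA^{1/2}(I+H)\Sigma_\cA^{1/2},\qquad \|H\|=O(h)=o(1),\qquad \|H\|_F^2=(2+o(1))h^2d .
\]
In particular, $\Sigma_{\cA'}$ is nonsingular. By Gaussian concentration and a union bound, with probability at least $1-1/N$ every pair satisfies $\|Hg\|\le\|H\|_F+\|H\|\sqrt{6L}$, and hence $\|Hg\|^2\le(2+o(1))h^2d$. Let $\varphi_\cA$ be the density of $\cN(0,\Sigma_\cA)$. On this event,
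\begin{align*}
2\log\frac{\varphi_{\cA'}(y)}{\varphi_\cA(y)}
&=g^\T\big(I-(I+H)^{-1}\big)g-\log\det(I+H)\\
&\ge g^\T Hg-\tr H-(1+o(1))\|Hg\|^2+\big(\tfrac12-o(1)\big)\|H\|_F^2\\
&\ge h\big[U_k-U_i-(1+o(1))\cE\big].
\end{align*}
For the pair in \eqref{eq:swap} this is positive, since $\cE\le(1-\varepsilon)\Lambda$.

Finally, let $\mathcal G$ be the family of $n$-sets with nonsingular covariance. Since $\cA$ is uniform, every estimator satisfies
\begin{align*}
\Pr(\hA=\cA)&\le\Pr(\cA\notin\mathcal G)+\binom Nn^{-1}\int\max_{\mathcal B\in\mathcal G}\varphi_{\mathcal B}(y)\,dy\\
&\le\Pr(\cA\notin\mathcal G)+\Pr\Big(\cA\in\mathcal G,\ \varphi_\cA(y)=\max_{\mathcal B\in\mathcal G}\varphi_{\mathcal B}(y)\Big).
\end{align*}
We have shown that both terms tend to zero.\qed

\section{A Two-Sided Inequality for Vector Martingales}\label{app:mart}
The following is a martingale analogue of the chi-square bounds of Laurent and Massart \cite{LM}.

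\begin{proposition}\label{prop:mart}
Let $S_0\in\R^d$ be deterministic with $\|S_0\|\le a$. Let $Z_1,\dots,Z_{n'}$ be martingale differences in $\R^d$ such that, almost surely,
\[
\|Z_j\|\le b,\qquad \E_{j-1}Z_jZ_j^\T\preceq\omega t_jI,\qquad \lambda^-t_j\le\E_{j-1}\|Z_j\|^2\le\lambda^+t_j .
\]
Here the parameters are deterministic and nonnegative, and $\lambda^+\le d\omega$. Let $\xi\sim\cN(0,\sigma^2I_d)$ be independent of the $Z_j$. Put $t:=\sum_jt_j$, and let $v\ge\sigma^2+\omega t$ and $Q\ge d\sigma^2+\lambda^+t$. Then for $L\ge1$, with probability at least $1-2e^{-L}$,
\[
d\sigma^2+\lambda^-t-\Delta(a,L)\le\Big\|S_0+\sum_jZ_j+\xi\Big\|^2-\|S_0\|^2\le Q+\Delta(a,L),
\]
where $\Delta$ is given by \eqref{eq:Delta}.
\end{proposition}
\begin{proof}
We may assume $b>0$, since the case $b=0$ follows by letting $b\downarrow0$. Replace $\xi$ by $J$ further independent increments, each uniform on $\{\pm\sigma/\sqrt J\}^d$. For large $J$ they have norm at most $b$. The conclusion concerns a closed interval that does not depend on $J$. By the central limit and portmanteau theorems, it suffices to prove it for this extended martingale.

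Put $(v_j,q_j):=(\omega t_j,\lambda^+t_j)$ for the original increments and $(v_j,q_j):=(\sigma^2/J,d\sigma^2/J)$ for the added ones. Since $\lambda^+\le d\omega$, we have $q_iv_j\le q_jv_i$ for $i<j$. Hence
\begin{equation}\label{eq:half}
\sum_{i<j}q_iv_j\le Qv/2 .
\end{equation}
Let $S_j:=S_0+\sum_{i\le j}Z_i$, and consider the real martingale
\[
Y_j:=\|S_j\|^2-\|S_0\|^2-\sum_{i\le j}\E_{i-1}\|Z_i\|^2 .
\]
Its increments are $2\langle S_{j-1},Z_j\rangle+(\|Z_j\|^2-\E_{j-1}\|Z_j\|^2)$. Write $\Delta:=\Delta(a,L)$. It suffices to show that $\Pr(\max_j|Y_j|>\Delta)\le2e^{-L}$.

Stop $Y$ at the first time $\tau$ with $|Y_\tau|>\Delta$. For $j\le\tau$ we have $\|S_{j-1}\|^2\le a^2+\sum_{i<j}q_i+\Delta$. So the stopped increments are bounded in absolute value by
\[
R:=2b\sqrt{a^2+Q+\Delta}+b^2 .
\]
By \eqref{eq:half}, the conditional variances of the terms $2\langle S_{j-1},Z_j\rangle$, $j\le\tau$, sum to at most $2Qv+4v(a^2+\Delta)$. Those of the terms $\|Z_j\|^2$ sum to at most $b^2Q$. By Minkowski's inequality, the predictable quadratic variation of the stopped martingale is at most $W$, where
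\[
\sqrt W:=\sqrt{2Qv+4v(a^2+\Delta)}+b\sqrt Q .
\]
Write $\Delta=(\sqrt A+B)^2$, with $A:=2\sqrt{Lv(Q+2a^2)}+3Lb\sqrt{Q+a^2}$ and $B:=3\sqrt{Lv}+2Lb$. Using $L\ge1$ and $b\le\sqrt\Delta$,
\begin{align*}
\sqrt{2LW}+\tfrac23LR
&\le2\sqrt{Lv(Q+2a^2)}+\big(\sqrt2+\tfrac43\big)Lb\sqrt{Q+a^2}+\big(\sqrt{8Lv}+2Lb\big)\sqrt\Delta\\
&\le A+B\sqrt\Delta\ \le\ \Delta .
\end{align*}
Now apply (F1) to the stopped martingale and to its negative.
\end{proof}

\section{Standard Facts}\label{app:facts}
\noindent\textbf{(F1)} \emph{Freedman's inequality} \cite{Fre}, in the form of \cite[Th.~1.1]{TroF}. Let a real martingale start at $0$, with increments at most $R$ and predictable quadratic variation at most $W$. It reaches $x>0$ with probability at most $\exp(-x^2/(2W+2Rx/3))$. This is at most $e^{-L}$ if $x\ge\sqrt{2LW}+\frac23LR$.

\smallskip\noindent\textbf{(F2)} \emph{Uniform vectors.} Let $u$ be uniform on the unit sphere of $\R^D$. Comparing even moments with those of a Gaussian gives $\E e^{\langle z,u\rangle}\le e^{\|z\|^2/(2D)}$. For a projector $P$ of rank $d$, each of the events
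\[
D\|Pu\|^2>d+2\sqrt{dx}+2x,\qquad D\|Pu\|^2<d-2\sqrt{dx}
\]
has probability at most $e^{-x}$. This follows from \cite[Lemma~2.2]{DG}, which bounds either tail of $D\|Pu\|^2$ at $\beta d$ by $\exp(\frac d2(1-\beta+\log\beta))$.

\smallskip\noindent\textbf{(F3)} \emph{Subgaussian norms} \cite{HKZ,LM}. If $X\in\R^p$ satisfies $\E e^{\langle z,X\rangle}\le e^{\nu\|z\|^2/2}$ for all $z$, then $\Pr(\|X\|^2>\nu(p+2\sqrt{px}+2x))\le e^{-x}$. If $X\sim\cN(0,\nu I_p)$, then also $\Pr(\|X\|^2<\nu(p-2\sqrt{px}))\le e^{-x}$.

\smallskip\noindent\textbf{(F4)} \emph{Matrix Chernoff bound} \cite[Th.~1.1]{TroU}, \cite[Th.~2.2]{TroH}. Let $X$ be a sum of $D\times D$ positive semidefinite matrices of norm at most $h$. Suppose the summands are independent, or are sampled uniformly without replacement from a finite family. Let $\mu_-\le\mu_+$ be the extreme eigenvalues of $\E X$. Then $X$ has an eigenvalue outside $[\mu_--t,\mu_++t]$ with probability at most $2D\exp\big(-t^2/(h(2\mu_++t))\big)$.

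\smallskip\noindent\textbf{(F5)} \emph{Warren's bound}, in the form of \cite[Cor.~2.1]{GJ}. A list of $M\ge p$ polynomials of degree at most $2$ in $p$ real variables realizes at most $(16eM/p)^p$ sign patterns in $\{-,0,+\}^M$.

\smallskip\noindent\textbf{(F6)} \emph{Uniform deviations} \cite[Sec.~3]{BBL}. Suppose a class of $\{0,1\}$-valued functions realizes at most $S$ patterns on any $K$ points. For i.i.d.\ $X_1,\dots,X_K$,
\[
\E\sup_f\Big(\frac1K\sum_{i=1}^Kf(X_i)-\E f(X_1)\Big)\le2\sqrt{\frac{2\log S}K}.
\]

\end{document}
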